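\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{proof}[1][Proof]{\medskip\noindent\textbf{#1.}}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Stochastic transport equation with square integrable drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wei, Lv and Wang proved uniqueness of weak $L^\infty$-solutions of the stochastic transport equation for a class of bounded, Dini continuous drifts with divergence in $L^q$, $q>2$. We remove both continuity and boundedness. If the drift is locally square integrable and its divergence is locally integrable, every weak $L^\infty$-solution is renormalized, and pathwise uniqueness holds if and only if it holds for the associated deterministic parabolic equation. The exponent $2$ is optimal. Uniqueness holds, even path by path, for every bounded measurable drift with locally integrable divergence, and for every divergence-free $L^2$ drift on the torus. In the latter case the characteristic equation has a unique measure preserving stochastic flow.
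\end{abstract}

\section{Introduction}
This paper concerns the Cauchy problem
\begin{equation}\label{ste}
\begin{cases}
\partial_tu+b(t,x)\cdot\nabla u+\sum_{i=1}^d\partial_{x_i}u\circ\dot B_i(t)=0,&(t,x)\in(0,T)\times\R^d,\\
u(0,\cdot)=u_0\in L^\infty(\R^d).
\end{cases}
\end{equation}
Here $b$ is deterministic, $\circ$ denotes Stratonovich integration, and $B$ is a standard Brownian motion on a stochastic basis $(\Omega,\mathcal F,\PP,(\mathcal F_t))$. The filtration may be larger than the one generated by $B$. Weak $L^\infty$-solutions are defined, and exist, as soon as $b$ and $\dv b$ are locally integrable. The question is when they are unique.

Without noise, the theories of DiPerna and Lions \cite{DL} and Ambrosio \cite{Amb} require one derivative of $b$, in the Sobolev or $BV$ sense. Depauw \cite{Dep} showed that uniqueness can fail for bounded divergence-free fields.

With noise, Flandoli, Gubinelli and Priola \cite{FGP} proved uniqueness for bounded $\alpha$-H\"older drifts with $\dv b\in L^q$, $q>2$. For $\alpha>1/2$ they needed only $\dv b\in L^1_{loc}$. Wei, Lv and Wang \cite[Theorem 4.1]{WLW} extended the first result to Dini moduli satisfying a concavity condition. Attanasio and Flandoli \cite{AF} treated $BV$ drifts. Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM} obtained path-by-path uniqueness when both $b$ and $\dv b$ satisfy the Ladyzhenskaya--Prodi--Serrin condition. Sobolev differentiable solutions were studied for bounded drifts in \cite{MNP} and for form-bounded drifts in \cite{KSS}.

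Rougher drifts have been reached by testing the solution against Wiener chaos or stochastic exponentials \cite{Mau,FNO}; see also \cite{NO} for $b\in L^2\cap L^\infty$ with locally integrable divergence. Such tests determine the conditional expectation of $u$ given $B$. They do not by themselves give pathwise uniqueness on a general basis, renormalization, or a flow of maps. On the negative side, unbounded solutions need not be unique \cite{MSc}. Moreover the characteristic equation, started at a given point, may have no strong solution for divergence-free drifts in $L^\infty_tC^{-\rho}_x$ \cite{HR} or in $L^\infty_tL^d_x$ \cite{LZ}. The problem posed in \cite{WLW} is the following.
\textbf{Are weak $L^\infty$-solutions unique when $b$ is only bounded and measurable and $\dv b\in L^p$ for some $p\in[1,\infty)$?}

The answer is yes, and boundedness is not the natural condition. Our standing hypothesis is
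\begin{equation}\label{H}
b=b'+b'',\qquad b'\in L^1([0,T];W^{1,1}_{loc}),\qquad b''\in L^2_{loc},\qquad \dv b\in L^1_{loc}.
\end{equation}
The main case is $b'=0$. The general case also covers $BV$ drifts (Remark \ref{r:class}). The results are as follows.
\begin{itemize}
\item {\it Under \eqref{H}, all weak $L^\infty$-solutions are renormalized (Theorem \ref{t:ren}). They are unique if and only if bounded solutions of $\partial_tv+b\cdot\nabla v=\frac12\Delta v$ are unique (Theorem \ref{t:main}).}
\item {\it Uniqueness holds path by path for bounded measurable $b$ with $\dv b\in L^1_{loc}$, and for divergence-free $b\in L^2([0,T]\times\T^d)$ (Theorem \ref{t:pbp}). In the second case the characteristic equation has a unique measure preserving flow, and this flow is a strong solution (Theorem \ref{t:flow}).}
\item {\it For $d\ge2$, renormalization and uniqueness fail for a divergence-free drift that lies in $L^q([0,T];L^\infty)$ for every $q<2$ (Theorem \ref{t:sharp}).}
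\end{itemize}

The proof of renormalization uses no flow. The two-point function $\E[u(t,x)u(t,y)]$ solves a parabolic equation that diffuses only in the directions $D=\nabla_x+\nabla_y$. These directions suffice, because $\nabla b(x)=D[b(x)]$. The derivative of $b$ in the DiPerna--Lions commutator can therefore be moved onto the two-point function. Two-point motions and closed moment equations were used earlier in \cite{LR,BFGM}. The stress tensor identity in Lemma \ref{l:energy} is familiar from modulated energy estimates \cite{Ser}. For the nondegenerate parabolic equation the role of $L^2$ is known \cite{LL,BCC,MSo}. The flow theorem combines the forward--backward martingale decomposition of Lyons and Zheng \cite{LyZ}, the logarithmic estimates of Crippa and De Lellis \cite{CDL}, and a comparison of solutions on short intervals in the spirit of Davie \cite{Dav} and Shaposhnikov \cite{Sha}.

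Section 2 contains the parabolic estimates. Section 3, which is independent of it, constructs the flow. Section 4 treats \eqref{ste}.

\medskip\noindent\textbf{Notations.} $B_R$ is the ball of radius $R$ centred at $0$, and $Q_R=[0,T]\times B_R$. A function of $(t,x)$ is in $L^p_{loc}$ if it is in $L^p(Q_R)$ for all $R$. We write $\la f,g\ra$ for the spatial integral of $fg$, and we sum over repeated indices. For bounded $u$, $b\cdot\nabla u$ means $\dv(bu)-u\dv b$. We fix a smooth probability density $\varrho$ supported in $B_1$ and put $\varrho_\eps=\eps^{-d}\varrho(\cdot/\eps)$. The Hardy--Littlewood maximal function of $|f|$ is $Mf$. Constants $C$ may change from line to line.

\section{Degenerate parabolic PDEs with square integrable coefficients}
Let $D=(D_1,\dots,D_d)$ be constant vector fields on $\R^N$ and let $\Delta_D=D_lD_l$. Consider
\begin{equation}\label{deg}
\partial_tw+a\cdot\nabla w=\tfrac12\Delta_Dw+D\cdot h,\qquad w(0)=w_0,
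\end{equation}
where $a,\dv a\in L^1_{loc}$ and $h\in L^2_{loc}$. A weak solution is a bounded function $w$ such that, for all $\Phi\in C_0^\infty(\R^N)$ and $t\in[0,T]$,
\[
\la w(t),\Phi\ra=\la w_0,\Phi\ra+\int_0^t\big[\la w,\dv(a\Phi)+\tfrac12\Delta_D\Phi\ra-\la h,D\Phi\ra\big]ds .
\]
No regularity of $w$ is assumed.

\begin{lemma}\label{l:energy}
Suppose that
\begin{equation}\label{struct}
\partial_ia_j=f_{ij}+D_lg_{ijl},\qquad f\in L^1_{loc},\quad g\in L^2_{loc}.
\end{equation}
Then every weak solution of \eqref{deg} has $Dw\in L^2_{loc}$, and for $\chi\in C_0^\infty(\R^N)$,
\begin{equation}\label{energy}
\|\chi w(t)\|_2^2+\int_0^t\|\chi Dw\|_2^2ds=\|\chi w_0\|_2^2+\int_0^t\big[\la w^2,\dv(\chi^2a)+\tfrac12\Delta_D\chi^2\ra-2\la h,D(\chi^2w)\ra\big]ds.
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $w,a,f,g,h$ have compact support, and allow an additional source $k\in L^1$ on the right of \eqref{deg}. Let $\psi=(1-\eps^2\Delta)^{-1}w$, where $\Delta$ is the full Laplacian. The kernel of $(1-\Delta)^{-1}$ belongs to $W^{1,1}$. Hence $\psi(t)\in C^1_b\cap H^2$ and
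\begin{equation}\label{res}
\|\psi\|_\infty+\eps\|\nabla\psi\|_\infty+\eps^2\|\Delta\psi\|_\infty\le C\|w\|_\infty .
\end{equation}
Since $w=\psi-\eps^2\Delta\psi$, we have
\[
w\,\partial_j\psi=\tfrac12\partial_j\psi^2-\partial_iS_{ij},\qquad S_{ij}=\eps^2\big(\partial_i\psi\,\partial_j\psi-\tfrac12\delta_{ij}|\nabla\psi|^2\big).
\]
The functions $S_{ij}$ are bounded and belong to $H^1$, and $\partial_iS_{ij}$ is bounded. So \eqref{struct}, after mollifying $a$ and passing to the limit, gives
\[
\la w,a\cdot\nabla\psi\ra=-\tfrac12\la\psi^2,\dv a\ra+\la f_{ij},S_{ij}\ra-\la g_{ijl},D_lS_{ij}\ra .
\]
The regularity of $\psi$ allows us to use it as a test function, again after a mollification. We obtain
\begin{multline}\label{eeps}
\la w,\psi\ra(t)+\int_0^t\big(\|D\psi\|_2^2+\eps^2\|\nabla D\psi\|_2^2\big)ds=\la w,\psi\ra(0)\\
+\int_0^t\big[\la2w\psi-\psi^2,\dv a\ra+2\la f_{ij},S_{ij}\ra-2\la g_{ijl},D_lS_{ij}\ra-2\la h,D\psi\ra+2\la k,\psi\ra\big]ds .
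\end{multline}
Let $\mathcal E_\eps<\infty$ be the integral on the left at $t=T$. We have $\la w,\psi\ra\ge0$ and $|DS|\le C|\eps\nabla\psi|\,|\eps\nabla D\psi|$. Thus \eqref{res} and \eqref{eeps} give $\mathcal E_\eps\le C+C\mathcal E_\eps^{1/2}$, with $C$ independent of $\eps$. Therefore $Dw\in L^2$.

By Plancherel's theorem, $\psi\to w$, $D\psi\to Dw$, $\eps\nabla\psi\to0$ and $\eps\nabla D\psi\to0$ in $L^2$. Together with \eqref{res}, this shows that the terms containing $S$ tend to zero. Hence
\begin{equation}\label{eglob}
\|w(t)\|_2^2+\int_0^t\|Dw\|_2^2ds=\|w_0\|_2^2+\int_0^t\big[\la w^2,\dv a\ra-2\la h,Dw\ra+2\la k,w\ra\big]ds .
\end{equation}

In general, $\chi w$ solves the equation with $h$ replaced by $\chi h-wD\chi$ and with source
$k=w\,a\cdot\nabla\chi+\frac12w\Delta_D\chi-h\cdot D\chi$. We may multiply $a$ by a cutoff equal to $1$ near the support of $\chi$, and this preserves \eqref{struct}. Expanding \eqref{eglob} for $\chi w$ gives \eqref{energy}.
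\end{proof}

Under \eqref{H} the lemma applies with $N=d$, $a=b$ and $D=\nabla$. It also applies to the \emph{two-point equation}, in which
\begin{equation}\label{two}
N=2d,\qquad a(t,x,y)=(b(t,x),b(t,y)),\qquad D=\nabla_x+\nabla_y .
\end{equation}
Indeed, $\partial_{x_i}b''(t,x)=D_i[b''(t,x)]$, and likewise in $y$.

Fix $R$ and $\varphi\in C_0^\infty(B_R)$. For a field $c=c'+c''$ as in \eqref{H} and $0<\delta\le1$, put
\begin{gather*}
[c]=\|\nabla c'\|_{L^1(Q_{R+3})}+\|c''\|_{L^2(Q_{R+3})}+\|\dv c\|_{L^1(Q_{R+3})},\\
\mathcal R_\delta(c,w)=\int_0^t\!\iint\varphi(x)\big[(c(s,x)-c(s,y))\cdot\nabla\varrho_\delta(x-y)+\dv c(s,y)\varrho_\delta(x-y)\big]w\,dx\,dy\,ds .
\end{gather*}
The main result of this section is an estimate that is uniform near the diagonal.

\begin{theorem}\label{t:diag}
Assume \eqref{H}. Let $w$ be a weak solution of \eqref{deg}, \eqref{two} with $|w|\le1$ and $\|h\|_{L^2([0,T];L^\infty)}\le1$. Then
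\begin{equation}\label{diag}
\delta^{-d}\int_{Q_R}\int_{|x-y|<\delta}|Dw|^2dy\,dx\,ds\le C,\qquad|\mathcal R_\delta(c,w)|\le C[c],
\end{equation}
where $C$ depends only on $d,T,R,\varrho,\varphi$ and $b$.
\end{theorem}

\begin{proof}
Write $z=x-y$. Let $\Theta\in C_0^\infty(B_2;\R^d)$. Let $W$ be bounded, with $DW\in L^2_{loc}$, and zero for $x\notin B_{R+1}$. We claim that
\begin{multline}\label{ibp}
\Big|\delta^{-d-1}\int_0^t\!\iint(c(x)-c(y))\cdot\Theta(z/\delta)\,W\Big|\\
\le C[c]\Big\{\|W\|_\infty+\Big(\delta^{-d}\int_0^T\!\iint_{z/\delta\in\operatorname{supp}\Theta}|DW|^2\Big)^{1/2}\Big\}.
\end{multline}
For $c'$ this follows from $c'(x)-c'(y)=\int_0^1z\cdot\nabla c'(y+\theta z)d\theta$. Since $D$ annihilates functions of $z$, for $c''$ we have, in distributions,
\[
c''(x)-c''(y)=D_i\Big[z_i\int_0^1c''(y+\theta z)\,d\theta\Big].
\]
Integrate by parts. The derivative falls only on $W$. The squared $L^2$ norm of the bracket over $\{x\in B_{R+1},|z|<2\delta\}$ is at most $C\delta^{d+2}[c]^2$. The Cauchy--Schwarz inequality proves \eqref{ibp}.

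Choose $\vartheta\in C_0^\infty(B_{R+1})$ and $\zeta\in C_0^\infty(B_2)$ with values in $[0,1]$, equal to $1$ on $B_R$ and $B_1$ respectively. Apply \eqref{energy} with $\chi=\delta^{-d/2}\vartheta(x)\zeta(z/\delta)$, and let $\mathcal E=\int_0^T\|\chi Dw\|_2^2ds$. The norms $\|\chi\|_2$, $\|D\chi\|_2$ and $\|\Delta_D\chi^2\|_1$ are bounded uniformly in $\delta$. Thus the term containing $h$ is at most $C+C\mathcal E^{1/2}$. Next,
\[
\dv(\chi^2a)=\chi^2\dv a+\delta^{-d}\zeta^2(z/\delta)\,b(x)\cdot\nabla\vartheta^2+2\delta^{-d-1}\vartheta^2\zeta(z/\delta)\,(b(x)-b(y))\cdot(\nabla\zeta)(z/\delta).
\]
The first two terms are bounded in $L^1$. For the third use \eqref{ibp} with $c=b$, $\Theta=2\nabla\zeta$ and $W=\vartheta^2\zeta(z/\delta)w^2$. Its contribution is at most $C+C\mathcal E^{1/2}$. So $\mathcal E\le C+C\mathcal E^{1/2}$, which gives the first bound in \eqref{diag}. The second follows from the first and \eqref{ibp}, with $\Theta=\nabla\varrho$ and $W=\varphi(x)w$.
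\end{proof}

We turn to the nondegenerate equation
\begin{equation}\label{par}
\partial_tv+b\cdot\nabla v=\tfrac12\Delta v,\qquad v(0)=0 .
\end{equation}

\begin{theorem}\label{t:par}
Assume \eqref{H}, and let $v$ be a bounded weak solution of \eqref{par}.

(i) $\nabla v\in L^2_{loc}$, and $(\partial_t+b\cdot\nabla-\frac12\Delta)(v*\varrho_\eps)\to0$ in $L^1_{loc}$.

(ii) Suppose that
\begin{equation}\label{growth}
\frac{|b|}{1+|x|}\in L^1([0,T];L^1(\R^d))+L^1([0,T];L^\infty(\R^d)),
\end{equation}
and that for some $\kappa<2$ and $\gamma\in L^1(0,T)$,
\begin{equation}\label{form}
\la\dv b(t),\phi^2\ra\le\kappa\|\nabla\phi\|_2^2+\gamma(t)\|\phi\|_2^2\qquad\text{for a.e. $t$ and all }\phi\in C_0^\infty(\R^d).
\end{equation}
Then $v=0$.
\end{theorem}

\begin{proof}
(i) The first assertion is contained in Lemma \ref{l:energy}. The expression in the second is $b\cdot\nabla(v*\varrho_\eps)-(b\cdot\nabla v)*\varrho_\eps$. The part due to $b'$ tends to zero by the commutator lemma \cite[Lemma II.1]{DL}. The part due to $b''$ tends to zero because $b''$ and $\nabla v$ are in $L^2_{loc}$.

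(ii) Choose an integer $m$ with $2-1/m>\kappa$, and put $\theta=v^m$. By (i) the chain rule applies, so for $\chi\in C_0^\infty$,
\[
\frac d{dt}\|\chi\theta\|_2^2=\la\theta^2,\dv(\chi^2b)+\tfrac12\Delta\chi^2\ra-(2-\tfrac1m)\|\chi\nabla\theta\|_2^2 .
\]
By mollification, \eqref{form} holds for $\phi=\chi\theta$. Young's inequality then gives
\[
\frac d{dt}\|\chi\theta\|_2^2\le\gamma\|\chi\theta\|_2^2+C\la\theta^2,|b||\chi\nabla\chi|+|\nabla\chi|^2+|\chi\Delta\chi|\ra .
\]
By \eqref{growth} and a cutoff at infinity, we may take $\chi=(1+|x|^2/R^2)^{-d}$ with $R\ge1$. Write $|b|\le(1+|x|)(\gamma_1(t,x)+\gamma_2(t))$ with $\gamma_1,\gamma_2$ integrable. We have $|\Delta\chi|\le C\chi$ and $(1+|x|)|\nabla\chi|\le C\omega_R\chi$, where $\omega_R=|x|(1+|x|)/(R^2+|x|^2)\le2$. Gronwall's lemma yields
\[
\|\chi\theta(t)\|_2^2\le C\|\theta\|_\infty^2\int_0^T\!\!\int\gamma_1\omega_R\,dx\,ds ,
\]
with $C$ independent of $R$. The right side tends to zero as $R\to\infty$.
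\end{proof}

\begin{remark}\label{r:class}\rm
The decomposition in \eqref{H} exists for two further classes of drifts. By a partition of unity it is enough to consider a compactly supported scalar function $f$.

(i) Let $f\in L^1([0,T];BV)$. Let $T_k$ be truncation at height $k$, and put $f_k=T_{k+1}f-T_kf\in L^2$ for $k\ge0$. The coarea formula gives $\sum_k\|f_k\|_{L^1BV}\le C\|f\|_{L^1BV}$. Choose $\eps_k$ with $\|f_k-f_k*\varrho_{\eps_k}\|_{L^2}\le2^{-k}$, and take $f'=\sum_kf_k*\varrho_{\eps_k}$.

(ii) Let $f\in L^p([0,T];W^{2/p-1,p})$ with $1<p<2$. Its Littlewood--Paley pieces $f_k$ satisfy $\sum_k2^{k(2-p)}\|f_k\|_{L^p}^p<\infty$. This sum dominates both $\sum_k2^k\|f_k1_{|f_k|>2^k}\|_{L^1}$ and $\sum_k\|f_k1_{|f_k|\le2^k}\|_{L^2}^2$. Apply to both parts of $f_k$ a smooth dyadic frequency cutoff that fixes $f_k$, and sum over $k$. This gives $f'$ and $f''$.
\end{remark}

\section{Stochastic flows for SDEs with square integrable drift}
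In this section $b\in L^2([0,T]\times\T^d;\R^d)$ is Borel and divergence free. Functions on $\T^d=\R^d/\Z^d$ are viewed as periodic functions on $\R^d$. We study
\begin{equation}\label{sde}
Y(t)=Y(0)+\int_0^tb(s,Y(s))\,ds+B(t),\qquad t\in[0,T].
\end{equation}

\begin{definition}
A process $Y$ has \emph{bounded compression} if, for some $L$, the law of $Y(t)$ modulo $\Z^d$ is at most $L\,dx$ for all $t$. For a fixed $\omega$, a \emph{generalized flow} is a probability measure $\Q$ on $C([0,T];\R^d)$ under which the canonical process has bounded compression and solves \eqref{sde} with the path $B(\cdot,\omega)$.
\end{definition}

A generalized flow may depend on the whole Brownian path. We use the superposition principle \cite{AC} in the following form. If $\rho$ is a bounded, weakly continuous family of probability densities on $\T^d$ that solves $\partial_t\rho+\dv(b(t,x+B(t))\rho)=0$, then $\rho(t)$ is the law of $Y(t)-B(t)$ modulo $\Z^d$ under some generalized flow.

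\begin{theorem}\label{t:flow}
There are a measurable random field $X(t,x)$, adapted to the filtration of $B$, and a set $\Omega_0$ of full probability with the following properties.

(i) For $\omega\in\Omega_0$ and a.e. $x$, the path $X(\cdot,x)$ solves \eqref{sde} and starts at $x$. Each $X(t,\cdot)$ preserves Lebesgue measure on $\T^d$.

(ii) For $\omega\in\Omega_0$ and every generalized flow $\Q$, we have $Y=X(\cdot,Y(0))$, $\Q$-a.s.

(iii) On any stochastic basis, every adapted solution $Y$ of \eqref{sde} with bounded compression equals $X(\cdot,Y(0))$, a.s.
\end{theorem}

We need two lemmas. Call a field \emph{regular} if it is a trigonometric polynomial in $x$ with coefficients in $L^2(0,T)$. Write $\|c\|_I=\|c\|_{L^2(I\times\T^d)}$. We use the boundedness of $M$ on $L^2(\T^d)$ and the standard inequality, valid for smooth $f$,
\begin{equation}\label{max}
|f(x)-f(y)|\le C|x-y|\,(M\nabla f(x)+M\nabla f(y)).
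\end{equation}

Let $a$ be regular and divergence free, and let $I=[s,t]$. Let $\xi_u$ and $\xi'_u$, $u\in I$, solve $d\xi=a(u,\xi)du+dB$ with $\xi_s=x$ and $\xi_s'=y$. For $r>0$ let $\Phi_r(z)=c_dr^{-d}(1+|z|^2/r^2)^{-d}$, normalized to have integral one. Put $V=-\log\Phi_r$, so that $|\nabla V(z)|\le2d/|z|$. For pairs $(x,y)$ taken modulo common integer translations, define the probability measure $\mu_r=\Phi_r(x-y)\,dx\,dy\,d\PP$. Under $\mu_r$, both $x$ and $y$ are uniform on $\T^d$. For regular $c$ put
\[
\ell[c]=\int_I\nabla V(\xi_u-\xi_u')\cdot\big(c(u,\xi_u)-c(u,\xi'_u)\big)du,\qquad \ell=\ell[a]=V(\xi_t-\xi_t')-V(x-y).
\]

\begin{lemma}\label{l:exp}
There is a random periodic function $q_c\ge0$, independent of $r$, with $\|q_c\|_{L^1(\T^d)}\le C\|c\|_I^2$, such that for all $\lambda\in\R$,
\begin{equation}\label{expo}
\int e^{\Lambda}d\mu_r\le1,\qquad\Lambda=-\tfrac12\ell+\tfrac\lambda2\ell[c]-\tfrac{\lambda^2}2\big(q_c(x)+q_c(y)\big).
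\end{equation}
\end{lemma}

\begin{proof}
Let $A_{ik}=\partial_i\Delta^{-1}c_k$, with the mean of $c$ removed. Then $\|\nabla A\|_I\le\|c\|_I$. Set
\[
\Gamma_i(u,x,y)=\partial_kV(x-y)\big(A_{ik}(u,x)-A_{ik}(u,y)\big).
\]
With $D=\nabla_x+\nabla_y$, we have $D\cdot\Gamma=\nabla V(x-y)\cdot(c(x)-c(y))$. By \eqref{max},
\[
\Sigma:=\int_I|\Gamma(u,\xi_u,\xi_u')|^2du\le q_c(x)+q_c(y),\qquad q_c(x):=C\int_I(M\nabla A)^2(u,\xi_u)\,du .
\]
The flow of $a$ preserves Lebesgue measure, so $q_c$ has the stated norm. It suffices to prove \eqref{expo} with $\Sigma$ in place of $q_c(x)+q_c(y)$. By approximation and Fatou's lemma we may assume that $a$ and $c$ are smooth in time.

Let $\mathcal M^-$ and $\mathcal M^+$ be the limits of the left and right Riemann sums for $\int_I\Gamma(u,\xi_u,\xi_u')\cdot dB$. Their difference is a quadratic covariation:
\[
\mathcal M^+-\mathcal M^-=\int_ID\cdot\Gamma(u,\xi_u,\xi_u')\,du=\ell[c].
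\]
Under $\mu_r$, $\mathcal M^-$ is an It\^o integral with quadratic variation $\Sigma$. Hence
$\int e^{-\lambda\mathcal M^--\lambda^2\Sigma/2}d\mu_r\le1$.

For each $\omega$, the map $(x,y)\mapsto(\xi_t,\xi_t')$ preserves $dx\,dy$. So $e^{-\ell}\mu_r=\Phi_r(\xi_t-\xi_t')\,dx\,dy\,d\PP$ is a probability measure, equivalent to $\mu_r$. Under it, $B$ is a Brownian motion independent of $(\xi_t,\xi_t')$. The reversed pair $(\xi_{t-u},\xi'_{t-u})$ is then a strong solution of an equation driven by $B(t-u)-B(t)$. Thus $-\mathcal M^+$ is an It\^o integral in reversed time, again with quadratic variation $\Sigma$, and
$\int e^{-\ell}e^{\lambda\mathcal M^+-\lambda^2\Sigma/2}d\mu_r\le1$.
The Cauchy--Schwarz inequality combines the two bounds into \eqref{expo}.
\end{proof}

Let $b_{\le m}$ be the projection of $b$ on Fourier modes of size at most $2^m$, and let $b_m=b_{\le m}-b_{\le m-1}$ for $m\ge1$. Let $\mathcal D_j$ be the partition of $[0,T]$ into $2^j$ equal intervals. For $I=[s,t]$, let $X_I^n$ be the flow map from time $s$ to time $t$ for the drift $b_{\le2n}$ and the noise $B$. Fix $\eta=1/300$.

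\begin{lemma}\label{l:lip}
For $n\ge2$, $1\le j\le3n$ and $I\in\mathcal D_j$, there is a random periodic function $g^n_I\ge0$, depending only on the increments of $B$ in $I$, such that
\begin{equation}\label{lip}
|X^n_I(x)-X^n_I(y)|\le e^{9\eta+g^n_I(x)+g^n_I(y)}\max\{|x-y|,2^{-6n}\}\qquad\text{if }|x-y|\le1 .
\end{equation}
Moreover $S_n=\sum_{j=1}^{3n}\sum_{I\in\mathcal D_j}\|g_I^n\|_{L^1(\T^d)}$ satisfies $\liminf_{n\to\infty}\E S_n/n=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: one scale.} Take $a=b_{\le2n}$, $a^\circ=b_{\le\lfloor j/4\rfloor}$ and $c=a-a^\circ$. We apply Jensen's inequality to \eqref{expo} twice. With $a$ in place of $c$ and $\lambda=2$, it gives $\int\ell\,d\mu_r\le C\|b\|_I^2$. With $c$ and $\lambda=-1$, it then gives $-\int\ell[c]\,d\mu_r\le C\|b\|_I^2$.

Now fix $\lambda=3\eta^{-1}\log n\ge2$. The last two bounds and \eqref{expo} imply
\[
\int(e^\Lambda-1-\Lambda)\,d\mu_r\le-\int\Lambda\,d\mu_r\le C\lambda^2\|b\|_I^2 .
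\]
For $K\ge1$ we have $(\Lambda-K)^+\le Ce^{-K}(e^\Lambda-1-\Lambda)$. Take $K=\eta\lambda=3\log n$ and set $\mathcal N_r(x,y)=2(\Lambda-K)^+$. Then
\begin{equation}\label{tail}
\int\mathcal N_r\,d\mu_r\le Cn^{-2}\|b\|_I^2 .
\end{equation}
By \eqref{max}, $|\ell[a^\circ]|\le p(x)+p(y)$, where $p(x)=C\int_IM\nabla a^\circ(u,\xi_u)du$. Here
\[
\|p\|_2^2\le C|I|\,\|\nabla a^\circ\|_I^2\le C2^{-j/2}\|b\|_I^2.
\]
The definition of $\Lambda$ says that $(\lambda-1)\ell=\lambda\ell[a^\circ]+\lambda^2(q_c(x)+q_c(y))+2\Lambda$. Using $\lambda-1\ge\lambda/2$ and $2p\le\eta+p^2/\eta$, we get
\[
\ell\le6\eta+q(x)+q(y)+\mathcal N_r(x,y),\qquad q=p^2/\eta+2\lambda q_c .
\]
If $|x-y|\le r$, the formula for $V$ gives $|\xi_t-\xi'_t|^2/r^2\le2e^{\ell^+/d}-1\le e^{2\ell^+}$. Hence
\begin{equation}\label{onescale}
|X^n_I(x)-X^n_I(y)|\le r\,e^{6\eta+q(x)+q(y)+\mathcal N_r(x,y)}\qquad\text{if }|x-y|\le r .
\end{equation}

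\emph{Step 2: all pairs.} Let $\mathcal G=\{e^{-k\eta}:k=0,1,\dots\}\cap[2^{-6n-1},1]$. This set has at most $Cn$ elements. Put $\mathcal N(x)=\sum_{r\in\mathcal G}\int\mathcal N_r(x,z)\Phi_r(x-z)dz$.

Given $|x-y|\le1$, let $\rho=\max\{|x-y|,2^{-6n}\}$. Choose $r\in\mathcal G$ between $(\frac12+\eta)\rho$ and $e^\eta(\frac12+\eta)\rho$, so that $2r\le e^{3\eta}\rho$. The ball of radius $\eta\rho$ about $(x+y)/2$ lies within distance $r$ of both $x$ and $y$. Its volume is comparable to $r^d$. By Chebyshev's inequality it contains a point $z$ with
\[
\sqrt{q(z)}\le CM\sqrt q(x),\qquad\mathcal N_r(x,z)\le C\mathcal N(x),\qquad\mathcal N_r(y,z)\le C\mathcal N(y).
\]
Apply \eqref{onescale} to $(x,z)$ and to $(y,z)$. This gives \eqref{lip} with $g_I^n=C\big(q+(M\sqrt q)^2+\mathcal N\big)$.

\emph{Step 3: summation.} By \eqref{tail},
\[
\E\|g^n_I\|_{L^1}\le C(2^{-j/2}+n^{-1})\|b\|_I^2+C\log n\sum_{j/4<m\le2n}\|b_m\|_I^2 .
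\]
Therefore $\E S_n\le C+C\sigma_n\log n$, where $\sigma_n=\sum_{m\le2n}m\|b_m\|_{[0,T]}^2$. Now
\[
\sum_n\frac{\sigma_n}{n^2}\le C\sum_m\|b_m\|^2_{[0,T]}<\infty,\qquad\text{while}\qquad\sum_n\frac1{n\log n}=\infty .
\]
So $\liminf(\sigma_n\log n)/n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:flow}]
Fix $\omega$ and a generalized flow $\Q$ with compression constant $L$. For $I=[s,t]$ put $e_I=|Y(t)-X_I^n(Y(s))|$.

\emph{Step 1: the finest intervals.} We show that
\begin{equation}\label{fine}
\E_\Q\sum_{I\in\mathcal D_{3n}}e_I\le L\,\Xi_n,\qquad\E\,\Xi_n\le C2^{-n/2},
\end{equation}
where $\Xi_n$ depends on $B$ but not on $\Q$.

For $u\in I$ let $Z(u)$ be either $X^n_{[s,u]}(Y(s))$ or $Y(s)+B(u)-B(s)$. In both cases $Z$ has compression at most $L$. Also $\sup_I|Y-Z|$ has norm at most $2(L|I|)^{1/2}\|b\|_I$ in $L^2(\Q)$. So \eqref{max} gives, for regular $c$,
\begin{equation}\label{short}
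\E_\Q\int_I|c(u,Y(u))-c(u,Z(u))|\,du\le CL|I|\,\|\nabla c\|_I\|b\|_I .
\end{equation}
With the first choice of $Z$,
\[
Y(t)-Z(t)=\int_I\big[b_{\le2n}(u,Y)-b_{\le2n}(u,Z)\big]du+\sum_{m>2n}\int_Ib_m(u,Y)\,du ,
\]
where the series converges in $L^1(\Q)$. By \eqref{short}, the first term contributes at most $CL2^{-n}$ to \eqref{fine}.

For the $m$-th term, divide $I$ into intervals $J=[s',t']\in\mathcal D_{j(m)}$, where $j(m)=\lceil3m/2\rceil$. On each $J$ use the second choice of $Z$. By \eqref{short}, replacing $Y$ by $Z$ costs at most $CL2^{-m/2}$ in total. What remains on $J$ is $F_{m,J}(Y(s'))$, where
\[
F_{m,J}(x)=\int_Jb_m(u,x+B(u)-B(s'))\,du .
\]
By Parseval's identity and Young's inequality,
\[
\E\|F_{m,J}\|_2^2=\sum_{k\in\Z^d}\int_J\!\int_Je^{-2\pi^2|k|^2|u-u'|}\,\hat b_m(u,k)\cdot\overline{\hat b_m(u',k)}\,du\,du'\le C4^{-m}\|b\|_J^2 .
\]
Thus $\sum_J\E\|F_{m,J}\|_2\le C2^{j(m)/2-m}\le C2^{-m/4}$. This proves \eqref{fine} with $\Xi_n=C2^{-n}+\sum_{m>2n}\sum_J\|F_{m,J}\|_2$.

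\emph{Step 2: chaining.} Let $E_j=\sum_{I\in\mathcal D_j}\min\{e_I,1\}$. Split $I=[s,t]\in\mathcal D_j$ at its midpoint $u$ into $I^-$ and $I^+$. Then
\[
e_I\le e_{I^+}+\big|X^n_{I^+}(Y(u))-X^n_{I^+}(X^n_{I^-}(Y(s)))\big| .
\]
Apply \eqref{lip} when $e_{I^-}\le1$, and use the truncation otherwise. We obtain
\[
E_j\le e^{9\eta+G_j}(E_{j+1}+2^{j-6n}),\qquad G_j=\sum_{I\in\mathcal D_j}\big[g^n_{I^+}(Y(u))+g^n_{I^+}(X^n_{I^-}(Y(s)))\big].
\]
Put $G=\sum_{j<3n}G_j$. Both arguments of $g^n_{I^+}$ have density at most $L$. Hence, for all $j\le3n$,
\begin{equation}\label{chain}
E_j\le e^{0.09n+G}(E_{3n}+2^{-3n}),\qquad\E_\Q G\le2LS_n .
\end{equation}
By Lemma \ref{l:lip} and \eqref{fine}, there is a deterministic subsequence along which $S_n/n\to0$ and $2^{n/4}\Xi_n\to0$, both in mean and on a set $\Omega_0$ of full probability. Note that $0.09<\frac14\log2$. So for $\omega\in\Omega_0$, every generalized flow $\Q$ and every dyadic interval $I=[s,t]$, along this subsequence,
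\begin{equation}\label{conv}
Y(t)-X_I^n(Y(s))\to0\quad\text{in $\Q$-probability.}
\end{equation}

\emph{Step 3: conclusion.} The superposition principle with $\rho=1$ gives a generalized flow $\Q_0$ with uniform marginals on $\T^d$. By \eqref{conv} for $\Q_0$, the maps $X_I^n$ converge in measure to a measure preserving map $X_I$. After removing a null set from $\Omega_0$, we may take $X_I$ jointly measurable and dependent only on the increments of $B$ in $I$. For every $\Q$, bounded compression and \eqref{conv} give $Y(t)=X_I(Y(s))$.

Composing these maps defines $X(t,\cdot)$ for dyadic $t$, and $Y(t)=X(t,Y(0))$, $\Q$-a.s. Taking $\Q=\Q_0$ shows that, for a.e. $x$, $X(\cdot,x)$ extends continuously to a solution of \eqref{sde}. This proves (i) and (ii).

In Steps 1 and 2, bounded compression was applied only to expressions $f(Y(s))$ in which $f\ge0$ is periodic and depends only on increments of $B$ after time $s$. For an adapted solution, independence gives $\E f(Y(s))\le L\,\E\|f\|_{L^1}$. So \eqref{fine} and \eqref{chain} hold with $\E$, $\E\Xi_n$ and $\E S_n$ in place of $\E_\Q$, $\Xi_n$ and $S_n$. The same argument proves (iii).
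\end{proof}

\begin{remark}\rm
Almost everywhere stochastic flows were constructed for Sobolev drifts in \cite{Zha}. Theorem \ref{t:flow} requires no derivative. It applies, for instance, to every finite energy weak solution of the periodic Euler equations. The example in \cite{LZ} shows that strong solutions cannot be expected from every starting point.
\end{remark}

\section{Stochastic transport equations}
\begin{definition}
Let $b,\dv b\in L^1_{loc}$. A function $u\in L^\infty(\Omega\times[0,T]\times\R^d)$ is a \emph{weak $L^\infty$-solution} of \eqref{ste} if, for every $\varphi\in C_0^\infty(\R^d)$, the process $\la u(t),\varphi\ra$ has a continuous adapted modification and
\begin{equation}\label{weak}
\la u(t),\varphi\ra=\la u_0,\varphi\ra+\int_0^t\la u,\dv(b\varphi)+\tfrac12\Delta\varphi\ra ds+\int_0^t\la u,\nabla\varphi\ra\cdot dB .
\end{equation}
\end{definition}

This is the It\^o form of the definition in \cite{FGP,WLW}. The two forms agree because the covariation of $\la u,\partial_i\varphi\ra$ with $B_i$ is $\int\la u,\partial_i^2\varphi\ra ds$ for each $i$. We work with the progressively measurable version of $u$ whose paths are weakly-$*$ continuous.

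\begin{theorem}[Renormalization]\label{t:ren}
Assume \eqref{H}. Let $u_1,\dots,u_m$ be weak $L^\infty$-solutions on the same stochastic basis, and let $\beta:\R^m\to\R$ be Borel and locally bounded. Then $\beta(u_1,\dots,u_m)$ is a weak $L^\infty$-solution with datum $\beta(u_1(0),\dots,u_m(0))$.
\end{theorem}

\begin{proof}
Solutions form a vector space that contains the constants, and \eqref{weak} is stable under bounded pointwise limits. By the monotone class theorem it suffices to show that $u_1u_2$ is a solution when $|u_1|,|u_2|\le1$.

Let $U(t,x,y)=u_1(t,x)u_2(t,y)$, and let $a$ and $D$ be as in \eqref{two}. It\^o's product rule gives
\begin{equation}\label{tensor}
d\la U,\Phi\ra=\la U,\dv(a\Phi)+\tfrac12\Delta_D\Phi\ra dt+\la U,D\Phi\ra\cdot dB
\end{equation}
for tensor products $\Phi$, and hence by density for all $\Phi\in C_0^\infty(\R^{2d})$. Take $\Phi=\varphi(x)\varrho_\delta(x-y)$. Then \eqref{tensor} is the identity \eqref{weak} for $u_1\,(u_2*\varrho_\delta)$, with the extra term $\mathcal R_\delta(b,U)$. Every other term converges in $L^2(\Omega)$, as $\delta\to0$, to the corresponding term for $u_1u_2$. So we must prove that
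\begin{equation}\label{goal}
\mathcal R_\delta(b,U)\to0\quad\text{in }L^2(\Omega).
\end{equation}

Let $\|F\|_{L^2(\Omega)}\le1$. By the It\^o isometry and the Riesz representation theorem, there is a progressively measurable $H$ with $\E\int_0^T|H|^2ds\le1$ such that
\[
\E\Big[F\int_0^TZ\cdot dB\Big]=\E\int_0^TZ\cdot H\,ds
\]
for all square integrable, progressively measurable $Z$. This holds for an arbitrary filtration. Multiply \eqref{tensor} by $F$ and take expectations. We find that $w=\E[FU]$ solves the two-point equation with $h=-\E[HU]$. Moreover $|w|\le1$ and $\|h\|_{L^2([0,T];L^\infty)}\le1$. Theorem \ref{t:diag} gives $|\E[F\mathcal R_\delta(c,U)]|=|\mathcal R_\delta(c,w)|\le C[c]$. Taking the supremum over $F$,
\[
\sup_{0<\delta\le1}\|\mathcal R_\delta(c,U)\|_{L^2(\Omega)}\le C[c].
\]
Now write $b=b*\varrho_\eps+c$, with $c'=b'-b'*\varrho_\eps$ and $c''=b''-b''*\varrho_\eps$. Then $[c]\to0$ as $\eps\to0$. For fixed $\eps$, the variables $\mathcal R_\delta(b*\varrho_\eps,U)$ are uniformly bounded. They tend to zero almost surely as $\delta\to0$, by the commutator lemma \cite[Lemma II.1]{DL}. This proves \eqref{goal}.
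\end{proof}

We can now state the main result.

\begin{theorem}[Existence and uniqueness]\label{t:main}
Assume \eqref{H}. For every $u_0\in L^\infty(\R^d)$, problem \eqref{ste} has a weak $L^\infty$-solution adapted to the filtration of $B$.

(i) Weak $L^\infty$-solutions are pathwise unique if and only if $v=0$ is the only bounded weak solution of \eqref{par}.

(ii) In particular, they are unique under \eqref{growth} and \eqref{form}.

(iii) When uniqueness holds, there is a random field $\mathcal A(t,x)$, independent of $u_0$, such that $u(t,x)=u_0(\mathcal A(t,x))$. Let $b^n$ be smooth and compactly supported, with $b^n\to b$ and $\dv b^n\to\dv b$ in $L^1_{loc}$, and let $X_n$ be the stochastic flow of $b^n$. Then $u_0(X_n^{-1}(t,\cdot))\to u(t)$ in $L^2(\Omega\times B_R)$ for all $t$ and $R$.
\end{theorem}

\begin{proof}
Take $b^n$ as in (iii). The functions $u^n=u_0(X_n^{-1})$ solve the equation with drift $b^n$ and are uniformly bounded. Along a subsequence they converge weakly-$*$. Each term on the right of \eqref{weak} converges weakly in $L^2(\Omega)$, because the It\^o integral is a bounded linear map. So the limit $u$ is a solution adapted to $B$, and $u^n(t)\rightharpoonup u(t)$ for every $t$. This is the existence argument of \cite{FGP}.

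(i) Suppose that \eqref{par} has only the zero solution. Let $u$ be the difference of two solutions with the same datum. By Theorem \ref{t:ren}, $u^2$ is a solution with zero datum. Thus $\E u^2$ solves \eqref{par}, and $u=0$.

Conversely, let $v\ne0$ solve \eqref{par} with $|v|\le1/2$. We construct a solution with zero datum and mean $v$. Put $v^n=\chi_n\,(v*\varrho_{1/n})$, where $\chi_n$ is a smooth cutoff with values in $[0,1]$ that equals $1$ on $B_n$. Choose $b^n$ as above with $\|b^n-b\|_{L^1(Q_n)}\le n^{-2}$. By Theorem \ref{t:par}(i),
\[
r_n=(\partial_t+b^n\cdot\nabla-\tfrac12\Delta)v^n\to0\quad\text{in }L^1_{loc}.
\]
Also $r_n$ is compactly supported and belongs to $L^1([0,T];C^1_b)$. Solve by characteristics
\[
du^n+b^n\cdot\nabla u^n\,dt+\nabla u^n\circ dB=\big[r_n+2|r_n|(v^n-u^n)\big]dt,\qquad u^n(0)=0 .
\]
Since $\big|r_n+2|r_n|v^n\big|\le2|r_n|$, the ordinary differential equation along each characteristic gives $|u^n|\le1$. The bounded function $m=\E u^n-v^n$ solves $(\partial_t+b^n\cdot\nabla-\frac12\Delta)m=-2|r_n|m$ with zero datum. So $m=0$ by the maximum principle and Gronwall's lemma. The source in the equation for $u^n$ is bounded by $4|r_n|$. Therefore a weak-$*$ limit $u$ solves \eqref{ste} with $u_0=0$, and $\E u=v\neq0$.

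(ii) This follows from (i) and Theorem \ref{t:par}(ii).

(iii) By uniqueness, $u_0(X_n^{-1}(t))\rightharpoonup u(t)$ along the whole sequence. By Theorem \ref{t:ren}, the solution with datum $u_0^2$ is $u^2$. So the squares converge weakly to $u^2(t)$, and the convergence is strong. Let $\Psi_i$ be the solution with datum $\arctan x_i$. Apply Theorem \ref{t:ren} to the indicator of the open cube $(-\pi/2,\pi/2)^d$. By uniqueness, $\Psi$ takes values in this cube almost everywhere. Set $\mathcal A_i=\tan\Psi_i$. Theorem \ref{t:ren} shows that $u_0(\mathcal A)$ is a solution with datum $u_0$.
\end{proof}

\begin{remark}\label{r:ex}\rm
Condition \eqref{form} holds with $\kappa=0$ if $[\dv b]^+\in L^1([0,T];L^\infty)$. Thus uniqueness holds for every divergence-free $b\in L^2_{loc}$ satisfying \eqref{growth}. Next,
\[
|\la\dv b,\phi^2\ra|\le2\|b\phi\|_2\|\nabla\phi\|_2 .
\]
By the Gagliardo--Nirenberg inequality, \eqref{form} therefore holds for every $\kappa>0$ if $b\in L^q([0,T];L^p)$ with $p>d$, $p\ge2$ and $d/p+2/q\le1$. Such drifts, which include the bounded ones, also satisfy \eqref{growth}. For them the only assumption on the divergence is $\dv b\in L^1_{loc}$, which is needed to write \eqref{weak}. Sums of drifts of these two kinds are covered as well.
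\end{remark}

\begin{remark}\rm
The constant $2$ in \eqref{form} cannot be increased. Let $d\ge3$ and $b=\alpha x/|x|^2$ with $\alpha>0$, a standard example in this subject \cite{BFGM}. Then \eqref{H} and \eqref{growth} hold, and Hardy's inequality gives the bound in \eqref{form} with $\kappa=4\alpha/(d-2)$. If $\kappa>2$, the function
\[
v(t,x)=\int_{|x|^2/2t}^\infty s^{\alpha-d/2}e^{-s}ds
\]
is bounded and solves \eqref{par} for $x\ne0$. The singularity is removable, since a cutoff at radius $\eps$ produces an error $O(\eps^{d-2})$. By Theorem \ref{t:main}(i), uniqueness for \eqref{ste} fails.
\end{remark}

If $u$ solves \eqref{ste}, the It\^o--Wentzell formula shows that $v(t,x)=u(t,x+B(t))$ almost surely solves
\begin{equation}\label{random}
\partial_tv+\tilde b\cdot\nabla v=0,\qquad v(0)=u_0,\qquad\tilde b(t,x)=b(t,x+B(t)).
\end{equation}
For each continuous path $B$, this deterministic problem has a bounded weak solution, obtained by regularizing $b$. Its uniqueness is a stronger property than pathwise uniqueness, because no adaptedness is imposed.

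\begin{theorem}[Path-by-path uniqueness]\label{t:pbp}
In each of the following cases there is a set of full probability, depending only on $b$, on which \eqref{random} has exactly one bounded weak solution for every bounded $u_0$.

(i) $b$ is bounded and measurable, and $\dv b\in L^1_{loc}$. In this case the unique weak $L^\infty$-solution of \eqref{ste} is $u_0(X^{-1}(t,x))$, where $X$ is the stochastic flow of $dX=b(t,X)dt+dB$.

(ii) $b\in L^2([0,T]\times\T^d)$ is divergence free, and the problem is posed on $\T^d$.
\end{theorem}

\begin{proof}
(i) We use the following results from \cite[Theorem 3 and Section 3]{MNP}. The flow $X(t,\cdot)$ is a jointly continuous flow of homeomorphisms. For each $t$ and $p<\infty$ it belongs to $W^{1,p}_{loc}$ almost surely. For $\varphi\in C^1_b$, the field $\varphi(X^{-1})$ solves \eqref{ste}, and its gradient lies in $L^2(\Omega\times Q_R)$ for all $R$. Taking $\varphi=\arctan x_i$ gives $\mathcal A=X^{-1}$ in Theorem \ref{t:main}, which applies by Remark \ref{r:ex}. This proves the formula for $u$.

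Fix a Borel representative of $\dv b$, and put $k(t,x)=(\dv b)(t,X(t,x))$. By Fubini's theorem and local integrability, $\int_0^T|\dv b|(t,x+B(t))dt$ is finite for a.e. $(x,\omega)$. By Girsanov's theorem the same is true of $\int_0^T|k(t,x)|dt$. Fix a typical $\omega$, and let $\tilde X=X-B$.

Let $v$ be a bounded solution of \eqref{random} with zero datum. For $\varphi$ in a countable dense subset of $C_0^\infty$, the function $\psi=\varphi(\tilde X^{-1})$ is continuous and compactly supported. It satisfies $\nabla\psi\in L^1$ and $\partial_t\psi=-\tilde b\cdot\nabla\psi$. Test the equation for $v$ with $\psi*\varrho_\eps$ and let $\eps\to0$:
\[
\la v(t),\psi(t)\ra=\int_0^t\la v\dv\tilde b,\psi\ra ds .
\]
Let $m_t$ be the image of $v(t)dx$ under $\tilde X^{-1}(t,\cdot)$. The last identity says that $m_t=\int_0^tk(s,\cdot)m_s\,ds$ as Radon measures. A continuous $W^{1,p}_{loc}$ map with $p>d$ sends null sets to null sets. Hence $m_s$ is absolutely continuous for a.e. $s$. Consequently $m_t=y(t,x)dx$, where $y(t,x)=\int_0^tk(s,x)y(s,x)ds$ for a.e. $x$. Since $k(\cdot,x)$ is integrable, Gronwall's lemma gives $y=0$. As $\tilde X(t,\cdot)$ is a homeomorphism, $v=0$.

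(ii) Let $\omega\in\Omega_0$, and let $v$ be a solution with zero datum and $|v|\le1$. Then $1+v$ is a bounded family of probability densities that solves the continuity equation. By the superposition principle and Theorem \ref{t:flow}(ii), $(1+v(t))dx$ is the image of $dx$ under $X(t,\cdot)-B(t)$. This image is $dx$, so $v=0$.
\end{proof}

Finally we show that square integrability is the exact threshold. The construction follows the unmixing idea of Depauw \cite{Dep}, realized by shears as in \cite{CCS}. Moerschell and Sorella \cite{MSo} proved the corresponding nonuniqueness for the advection--diffusion equation.

\begin{theorem}[Sharpness]\label{t:sharp}
Let $d\ge2$. There is a periodic divergence-free field $b$ with the following properties.

(i) $|b(t,x)|\le Ct^{-1/2}(1+|\log t|)^2$. In particular $b\in L^q([0,T];L^\infty)$ for all $q<2$. Also $b\in L^p([0,T];W^{s,p}(\T^d))$ whenever $1\le p<2$ and $0\le s<2/p-1$.

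(ii) Problem \eqref{ste} with $u_0=0$ has a periodic weak $L^\infty$-solution, adapted to $B$, with $|u(t,x)|=1$ almost everywhere for $t>0$.
\end{theorem}

\begin{proof}
It suffices to take $d=2$. Let $\sigma(r)=\operatorname{sgn}\sin2\pi r$ and $e=(1-\sigma)/4$. Then $\sigma(r+e(r'))=\sigma(r)\sigma(r')$ almost everywhere. For $n\ge1$ put $\tau_n=4^{-n}n^{-4}$ and $t_n=2\sum_{k\ge n}\tau_k$. Let $\theta_n(x)=\sigma(2^nx_1)$ for even $n$, and $\theta_n(x)=\sigma(2^nx_2)$ for odd $n$. For a given $n$, let $x_i$ be the variable of $\theta_n$ and $x_j$ the other one.

Set $b=0$ for $t>t_1$. On the first half of $[t_{n+1},t_n]$, let $b$ be the shear in direction $x_j$ with speed $2^{-n-1}\tau_n^{-1}e(2^nx_i)$. On the second half, let it be the shear in direction $x_i$ with speed $2^{-n}\tau_n^{-1}e(2^{n+1}x_j)$. On this interval $|b|\le2^nn^4$, and $\|b\|_{W^{s,p}}\le C2^{n(1+s)}n^4$ for $s<1/p$. Since $t_n\le3\tau_n$, (i) follows.

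Without noise, the first shear sends $x$ to a point $x'$ with $\theta_{n+1}(x')=\theta_{n+1}(x)\theta_n(x)$ and $\theta_n(x')=\theta_n(x)$. The second sends $x'$ to a point $x''$ with
\[
\theta_n(x'')=\theta_n(x')\theta_{n+1}(x')=\theta_{n+1}(x).
\]
With noise, the equation for a shear is solved by explicit integration. For $0<s<t$ it defines measure preserving bijections $X_{s,t}$. Let $\rho_n=\sup_{[t_{n+1},t_n]}|B-B(t_{n+1})|$, and consider the grid of lines $x_1\in2^{-n-2}\Z$ and $x_2\in2^{-n-2}\Z$. The total displacement of each shear is a multiple of the mesh of this grid. If $x$ is at distance more than $\rho_n$ from the grid, the noisy trajectory therefore sees the same speeds as the noiseless one. It also ends in the same cell. Hence
\[
\E\|\theta_n\circ X_{t_{n+1},t_n}-\theta_{n+1}\|_{L^1(\T^2)}\le C2^n\,\E\rho_n\le Cn^{-2}.
\]
By It\^o's formula, $u_n(t)=\theta_n\circ X_{t_n,t}^{-1}$ is a weak solution on $[t_n,T]$ with datum $\theta_n$. Measure preservation gives $\E\|u_n(t)-u_{n+1}(t)\|_{L^1(\T^2)}\le Cn^{-2}$ for $t\ge t_n$. So $u_n(t)$ converges in $L^1(\Omega\times\T^2)$ to a limit $u(t)$ with $|u(t)|=1$. Since $\theta_n\rightharpoonup0$ and $b\in L^1([0,T];L^\infty)$, the limit satisfies \eqref{weak} with $u_0=0$.
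\end{proof}

This drift satisfies \eqref{growth} and \eqref{form}, and $u^2=1$ is not a solution with zero datum. So $L^2$ cannot be replaced by $L^q$ with $q<2$ in Theorems \ref{t:ren}, \ref{t:main}(ii) and \ref{t:pbp}(ii). The index $2/p-1$ in Remark \ref{r:class}(ii) cannot be lowered either.

\section{Conclusions}
The uniqueness problem posed in \cite{WLW} has a positive answer, under the weakest condition on the divergence for which the weak formulation \eqref{weak} is defined. More generally, Brownian transport noise allows the derivative required in the DiPerna--Lions theory to be replaced by square integrability in space and time. For $d\ge2$ no smaller exponent suffices. Within the class \eqref{H}, uniqueness for the stochastic equation is equivalent to uniqueness for one deterministic parabolic equation.

Path-by-path uniqueness has been proved here only in the two cases of Theorem \ref{t:pbp}. We do not know whether it holds for every drift covered by Theorem \ref{t:main}(ii). Lemma \ref{l:exp} uses incompressibility to reverse time, so the compressible $L^2$ case would need a further argument.

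\begin{thebibliography}{99}\small
\bibitem{Amb} L. Ambrosio, Transport equation and Cauchy problem for $BV$ vector fields, Invent. Math. 158 (2004) 227--260.
\bibitem{AC} L. Ambrosio, G. Crippa, Continuity equations and ODE flows with non-smooth velocity, Proc. Roy. Soc. Edinburgh Sect. A 144 (2014) 1191--1244.
\bibitem{AF} S. Attanasio, F. Flandoli, Renormalized solutions for stochastic transport equations and the regularization by bilinear multiplicative noise, Comm. Partial Differential Equations 36 (2011) 1455--1474.
\bibitem{BFGM} L. Beck, F. Flandoli, M. Gubinelli, M. Maurelli, Stochastic ODEs and stochastic linear PDEs with critical drift: regularity, duality and uniqueness, Electron. J. Probab. 24 (2019), no. 136.
\bibitem{BCC} P. Bonicatto, G. Ciampa, G. Crippa, Weak and parabolic solutions of advection--diffusion equations with rough velocity field, J. Evol. Equ. 24 (2024), no. 1.
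\bibitem{CCS} M. Colombo, G. Crippa, M. Sorella, Anomalous dissipation and lack of selection in the Obukhov--Corrsin theory of scalar turbulence, Ann. PDE 9 (2023).
\bibitem{CDL} G. Crippa, C. De Lellis, Estimates and regularity results for the DiPerna--Lions flow, J. Reine Angew. Math. 616 (2008) 15--46.
\bibitem{Dav} A. M. Davie, Uniqueness of solutions of stochastic differential equations, Int. Math. Res. Not. (2007), rnm124.
\bibitem{Dep} N. Depauw, Non unicit\'e des solutions born\'ees pour un champ de vecteurs $BV$ en dehors d'un hyperplan, C. R. Math. Acad. Sci. Paris 337 (2003) 249--252.
\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989) 511--547.
\bibitem{FNO} E. Fedrizzi, W. Neves, C. Olivera, On a class of stochastic transport equations for $L^2_{loc}$ vector fields, arXiv:1410.6631.
\bibitem{FGP} F. Flandoli, M. Gubinelli, E. Priola, Well-posedness of the transport equation by stochastic perturbation, Invent. Math. 180 (2010) 1--53.
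\bibitem{HR} E. Hess-Childs, K. Rowan, Sharp pathwise nonuniqueness for additive SDEs, arXiv:2604.23883.
\bibitem{KSS} D. Kinzebulatov, Yu. A. Sem\"enov, R. Song, Stochastic transport equation with singular drift, Ann. Inst. Henri Poincar\'e Probab. Stat. 60 (2024).
\bibitem{LL} C. Le Bris, P.-L. Lions, Existence and uniqueness of solutions to Fokker--Planck type equations with irregular coefficients, Comm. Partial Differential Equations 33 (2008) 1272--1317.
\bibitem{LR} Y. Le Jan, O. Raimond, Integration of Brownian vector fields, Ann. Probab. 30 (2002) 826--873.
\bibitem{LZ} D. Luo, G. Zhao, Strong solvability and its failure for critical SDEs, arXiv:2610.41128.
\bibitem{LyZ} T. Lyons, W. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, Ast\'erisque 157--158 (1988) 249--271.
\bibitem{Mau} M. Maurelli, Wiener chaos and uniqueness for stochastic transport equation, C. R. Math. Acad. Sci. Paris 349 (2011) 669--672.
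\bibitem{MSc} S. Modena, A. Schenke, Local nonuniqueness for stochastic transport equations with deterministic drift, arXiv:2306.08758.
\bibitem{MSo} T. Moerschell, M. Sorella, Non-uniqueness of parabolic solutions for advection-diffusion equation, arXiv:2410.03308.
\bibitem{MNP} S.-E. A. Mohammed, T. K. Nilssen, F. N. Proske, Sobolev differentiable stochastic flows for SDEs with singular coefficients: applications to the transport equation, Ann. Probab. 43 (2015) 1535--1576.
\bibitem{NO} W. Neves, C. Olivera, Stochastic transport equations with unbounded divergence, arXiv:2110.14559.
\bibitem{Ser} S. Serfaty, Mean field limit for Coulomb-type flows, Duke Math. J. 169 (2020) 2887--2935.
\bibitem{Sha} A. V. Shaposhnikov, Some remarks on Davie's uniqueness theorem, Proc. Edinb. Math. Soc. 59 (2016) 1019--1035.
\bibitem{WLW} J. Wei, G. Lv, W. Wang, Stochastic transport equation with bounded and Dini continuous drift, arXiv:2105.08465.
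\bibitem{Zha} X. Zhang, Stochastic flows of SDEs with irregular coefficients and stochastic transport equations, Bull. Sci. Math. 134 (2010) 340--378.
\end{thebibliography}
\end{document}
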